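\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Hensel minimality beyond power-boundedness}
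\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $T$-convex valued field which defines the exponential function is never
Hensel minimal. We show that the geometry of an arbitrary o-minimal
exponential field can nevertheless be placed in a Hensel minimal structure.
Given proper convex subrings $V\subsetneq W$, equip the residue field of $W$
with the valuation coming from $V$ and with the reductions of all definable
sets. This structure is $1$-h-minimal if and only if
$\log|W^\times|\subset V$. The proof uses a criterion for Hensel minimality
which involves only terms in one variable. Over the reals, we obtain a
preparation theorem in several variables and a version of Mostowski's
Lipschitz stratifications, both valid up to logarithmic factors in every
o-minimal expansion of the exponential field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
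\tableofcontents

\section{Introduction}

\subsection{Background}

Cluckers, Halupczok and Rideau-Kikuchi introduced Hensel minimality in
\cite{CHR} as a counterpart of o-minimality for valued fields. From a
condition on definable subsets of the line they derive cell decomposition,
Taylor approximation, and the t-stratifications of \cite{Hal}; see \cite{Cl}
for a recent survey.

The link with o-minimality itself is made by the $T$-convex valued fields of
van den Dries and Lewenberg \cite{DL}. These are $1$-h-minimal if $T$ is
power-bounded \cite[Theorem~6.3.4]{CHR}; see also \cite{GR}. Otherwise $T$
defines the exponential function \cite{Mil}, and Hensel minimality fails
\cite[Remark~6.3.5]{CHR}. In fact, the one-variable property of leading terms
on which the positive result rests characterizes power-boundedness
\cite{Fr1}. This excludes $\RR_{\exp}$, $\RR_{\mathrm{an},\exp}$ and Pfaffian
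closures, hence the structures used in most diophantine and Hodge-theoretic
applications of o-minimality.

The same boundary is present in real geometry. The preparation theorem of
\cite{DS} assumes polynomial boundedness. Lipschitz stratifications, due to
Mostowski \cite{Mos} and Parusi\'nski \cite{Par}, exist in polynomially
bounded and power-bounded structures \cite{NV,HY}, but Parusi\'nski observed
that they do not exist for the graph of $(x,y)\mapsto x^y$. Preparation
theorems allowing logarithms and exponentials are available under further
hypotheses on the structure \cite{DS,BCN}.

\medskip

In this paper we show that the obstruction is only logarithmic, and we
determine exactly how much has to be discarded to recover Hensel minimality.
Nothing is assumed about the structure apart from o-minimality and the
presence of $\exp$.

\subsection{The valued fields}\label{sec:fields}

Let $R$ be an o-minimal expansion of a real closed field in which an
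exponential function with $\exp'=\exp$ is $\emptyset$-definable. Any set of
constants may be included in the language. Recall that $\exp$ can be added to
every o-minimal expansion of the real field \cite{Sp}.

\begin{defn}[The structure $K(V,W)$]\label{defn:K}
Let $V\subsetneq W\subsetneq R$ be convex subrings, with maximal ideals
$\cM_V$ and $\cM_W$. Let $K(V,W)$ be the field $K:=W/\cM_W$, and write
$\pi\colon W\to K$ for the residue map. We equip $K$ with the valuation ring
$\cO_K:=\pi(V)$ and, for each $\emptyset$-definable $X\subset R^n$, with a
predicate for its \emph{reduction} $\pi(X\cap W^n)$.
\end{defn}

Neither ring is assumed to be $T$-convex.

\begin{example}\label{ex:L}
Let $R$ be an elementary extension of a structure on $\RR$, and let $L\in R$
be larger than all reals. Put
\[
V_L:=\bigcup_{N\in\NN}[-L^N,L^N],\qquad
W_L:=\bigcup_{N\in\NN}[-\exp(L^N),\exp(L^N)].
\]
Think of $L$ as $\log(1/\delta)$ for a small resolution $\delta$. Then
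$K(V_L,W_L)$ neglects quantities smaller than $\exp(-L^N)$ for every $N$, and
its valuation neglects factors which are polylogarithmic in $1/\delta$.
\end{example}

Residue fields of convex subrings, with the reductions of definable sets,
have been studied by Ma\v{r}\'ikov\'a \cite{Mar}, who determined when they
are o-minimal. Types in one variable over exponential o-minimal fields with a
convex valuation are analyzed by Freni \cite{Fr1,Fr2}. Other ways of
combining a convex valuation with a restricted form of exponentiation appear
in \cite{AC,Yin}.

\subsection{Description of the main results}

\begin{thm}[Main theorem; see Section~\ref{sec:proof}]\label{thm:main}
For $K=K(V,W)$, the following are equivalent.
\begin{enumerate}
\item $\log|w|\in V$ for every $w\in W^\times$.
\item $\Th(K)$ is $1$-h-minimal.
\item $\Th(K)$ is $0$-h-minimal.
\end{enumerate}
\end{thm}

Condition (1) holds in Example~\ref{ex:L}. Thus the reduction of any
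$\emptyset$-definable set, in any o-minimal structure on $\RR$, admits a
t-stratification \cite[Theorem~5.5.3]{CHR}. Likewise, the Taylor
approximation theorems \cite[Theorems~3.2.2, 5.4.10, 5.6.1]{CHR} apply to all
functions definable in $K(V_L,W_L)$. We also obtain Hensel minimal fields of
a new kind, with a definable isomorphism $(K^{>0},\cdot)\to(\cO_K,+)$ and a
definable family $x\mapsto x^\lambda$ containing all integer powers
(Corollary~\ref{cor:log}).

Proofs of Hensel minimality often start from a quantifier elimination
theorem for the structure at hand, as in \cite[Section~6.2]{CHR} and
\cite{NSV}. For an arbitrary o-minimal theory we have no explicit description
of the definable functions to start from. We therefore prove a general
criterion, Theorem~\ref{thm:crit}: if the \emph{terms} in one variable behave
well on balls, then the theory is $1$-h-minimal, and all definable sets are
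described by the leading terms of terms.

\medskip

For the next two results, fix an o-minimal expansion of $\RR_{\exp}$, allow
real parameters, and use the maximum norm. The first one is the real form of
the description of definable sets just mentioned.

\begin{thm}[Preparation; see Subsection~\ref{sec:prep}]\label{thm:prep}
Let $f\colon[-1,1]^n\to\RR$ be definable and Lipschitz. There exist
$N\in\NN$ and, for $1\le i\le n$, a finite set $\Theta_i$ of definable
functions $[-1,1]^{i-1}\to[-2,2]$ such that the following holds for all
$L\ge2$ and all $x,x'\in[-1,1]^n$. Suppose that for every $i$ and every
$\theta\in\Theta_i$, the numbers $y=x_i-\theta(x_{<i})$ and
$y'=x'_i-\theta(x'_{<i})$ satisfy
\begin{equation}\label{eq:prep}
|y-y'|\le L^{-N}|y|+\exp(-L^N).
\end{equation}
Then $|f(x)-f(x')|\le L^{-1}|f(x)|+e^{-L}$.
\end{thm}

The centers $\theta$ do not depend on $L$. Applied to a distance function,
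the theorem prepares an arbitrary definable set.

The second result is a real counterpart of the existence of
t-stratifications. Fix $0<\varepsilon\le1$ and put
$\omega(t):=t\,(3-\log t)^{1+\varepsilon}$ for $0<t\le1$, and $\omega(0):=0$.

\begin{thm}[Lipschitz stratifications up to logarithms; see
Subsection~\ref{sec:lip}]\label{thm:lip}
Let $X_1,\dots,X_k$ be definable subsets of $Q:=[0,1]^n$. There exist $C>0$
and closed definable sets
$\emptyset=S_{-1}\subset S_0\subset\dots\subset S_n=Q$ with the following
properties.
\begin{enumerate}
\item Each $M_d:=S_d\setminus S_{d-1}$ is empty or a $d$-dimensional
$C^1$-submanifold of $\RR^n$, and each $X_i$ is a union of connected
components of the $M_d$.
\item Let $x\in M_d$ and $v\in T_xM_d$, and put
$\rho:=\min\{1,\dist(x,S_{d-1})\}$. Then there is a vector field $\xi$ on
$Q\setminus S_{d-1}$, tangent to $M_d,\dots,M_n$, with $\xi(x)=v$ and
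\[
|\xi(y)-\xi(z)|\le \frac{C|v|}{\rho}\,\omega(|y-z|)\qquad\text{for all }y,z.
\]
\end{enumerate}
\end{thm}

With $\omega(t)=t$, condition (2) would be a local form of the extension
property of Lipschitz vector fields in Mostowski's theory. Our version yields
bi-Lipschitz translation invariance along the strata at every finite
resolution (Corollary~\ref{cor:flow}). Its proof does not use
Theorem~\ref{thm:main}. It combines a gradient estimate from the proof of
that theorem with the finiteness principle of Fefferman and Shvartsman
\cite{FS}.

These results have clear limits. The fields $K(V,W)$ are real closed, and
they forget everything that happens inside $\cM_W$. We prove nothing in
positive characteristic, which remains the major open direction of the theory
\cite{Cl}.

\medskip

Section~\ref{sec:crit} contains the criterion and does not involve
o-minimality. In Section~\ref{sec:proof} we verify it for $K(V,W)$.
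Section~\ref{sec:appl} gives the examples and the real results.

\section{A criterion for Hensel minimality}\label{sec:crit}

\subsection{Notation and statement}

In this section, $K$ is a non-trivially valued field of equi-characteristic
$0$. We write $|\cdot|_v\colon K\to\Gamma_K$ for the valuation, in
multiplicative notation with $0\in\Gamma_K$. The leading term map is
$\rv\colon K\to\RV:=K^\times/(1+\cM_K)\cup\{0\}$. The ultrametric inequality
gives the following rule, which we use repeatedly:
\begin{equation}\label{eq:add}
\left.\begin{array}{c}
\rv(s)=\rv(s'),\quad \rv(t)=\rv(t'),\\[2pt] |s|_v\le|s+t|_v
\end{array}\right\}
\ \Longrightarrow\ \rv(s+t)=\rv(s'+t').
\end{equation}

For a finite non-empty $C\subset K$, the balls \emph{$1$-next to $C$} are the
infinite fibers of $x\mapsto(\rv(x-c))_{c\in C}$. By
\cite[Theorem~2.9.1]{CHR}, a theory is $1$-h-minimal if and only if, in every
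model and for every $A\subset K\cup\RV$, every $A$-definable $f\colon K\to K$
satisfies:
\begin{enumerate}[(T1)]
\item There is a finite $A$-definable set $C$ such that on each ball $B$
$1$-next to $C$ one has $|f(y)-f(z)|_v=\mu_B|y-z|_v$ for some
$\mu_B\in\Gamma_K$.
\item Only finitely many fibers of $f$ are infinite.
\end{enumerate}

Let $\cL$ consist of a predicate for $\cO_K$ and of function symbols,
including $0,1,+,-,\cdot$ and inversion (with $0^{-1}=0$). We assume that $K$
is an $\aleph_0$-saturated $\cL$-structure. We write $\gen{\cdot}$ for the
generated substructure, and we call a finitely generated substructure a
\emph{base}. For a base $E$ and $x\in K\setminus E$, put
\[
B_E(x):=\{y\in K\mid \rv(y-c)=\rv(x-c)\text{ for all }c\in E\}.
\]
Equivalently, $y\in B_E(x)$ if $|y-x|_v<|x-c|_v$ for all $c\in E$. This set
is disjoint from $E$, and by saturation it contains an open ball around $x$.

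\begin{thm}[Criterion]\label{thm:crit}
Suppose that for every base $E$, every $x\in K\setminus E$ and every
one-variable term $\tau$ with parameters from $E$, the following hold.
\begin{enumerate}[(a)]
\item The map $\rv\circ\,\tau$ is constant on $B_E(x)$.
\item There is $\mu\in\Gamma_K$ such that
$|\tau(y)-\tau(z)|_v=\mu|y-z|_v$ for all $y,z\in B_E(x)$. If $\mu=0$, then
$\tau(x)\in E$.
\end{enumerate}
Then $\Th(K)$ is $1$-h-minimal. Moreover, every $(E\cup\RV)$-definable subset
of $K^n$ is the preimage of a subset of $\RV^m$ under a map
$(\rv\circ\,\tau_1,\dots,\rv\circ\,\tau_m)$, where the $\tau_j$ are terms
over $E$.
\end{thm}

We assume (a) and (b) for the rest of this section.

\subsection{Changing one coordinate at a time}

\begin{lem}[Exchange]\label{lem:exch}
If $E$ is a base and $y\in\gen{E,x}\setminus E$, then $x\in\gen{E,y}$.
\end{lem}

\begin{proof}
Write $y=\tau(x)$ with $\tau$ a term over $E$, and suppose that
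$x\notin E':=\gen{E,y}$. The term $\tau-y$ over $E'$ vanishes at $x$. By (a)
it vanishes on the infinite set $B_{E'}(x)\subset B_E(x)$. So $\mu=0$ in (b),
and $y\in E$, a contradiction.
\end{proof}

\begin{defn}[Two equivalence relations]
Let $E$ be a base and $a,a'\in K^n$. We write $a\approx_Ea'$ if
$\rv(\tau(a))=\rv(\tau(a'))$ for all terms $\tau$ over $E$. We call $a$ and
$a'$ \emph{triangularly equivalent} over $E$ if
\[
\rv(a_i-\sigma(a_{<i}))=\rv(a'_i-\sigma(a'_{<i}))
\]
for all $i\le n$ and all terms $\sigma$ over $E$ in $i-1$ variables.
\end{defn}

If $a\approx_Ea'$, then $\tau(a)\mapsto\tau(a')$ is a well-defined
isomorphism $\gen{E,a}\to\gen{E,a'}$ which preserves $\rv$. We call it the
\emph{induced isomorphism}.

\begin{prop}[Triangular equivalence suffices]\label{prop:tri}
If $a$ and $a'$ are triangularly equivalent over $E$, then $a\approx_Ea'$.
\end{prop}

\begin{proof}
We use induction on the length of the tuples, for all bases at once. Length
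$0$ is trivial. Assume the result for lengths at most $n$.

\medskip
Step 1: Let $a\approx_Ea'$ have length $n$, and let $u\in K$ satisfy
$\rv(u)\notin\rv(\gen{E,a})$. Then $a\approx_Fa'$ for $F:=\gen{E,u}$.

\medskip
Proof: We show $a_{\le i}\approx_Fa'_{\le i}$ by induction on $i$. Put
$D:=\gen{E,a_{<i}}$, and let $\psi$ be the isomorphism on $\gen{D,u}$ induced
by $a_{<i}\approx_Fa'_{<i}$. By the outer induction, it suffices to prove
\begin{equation}\label{eq:step1}
\rv(a_i-c)=\rv(a'_i-\psi(c))\qquad\text{for all }c\in\gen{D,u}.
\end{equation}

We claim that some $e\in D$ satisfies $|a_i-e|_v\le|a_i-c|_v$. Otherwise
$a_i\notin D$ and $c\in B_D(a_i)$, and in particular $c\notin D$. By
Lemma~\ref{lem:exch}, $u=\sigma(c)$ for a term $\sigma$ over $D$. Then (a)
gives $\rv(u)=\rv(\sigma(a_i))$, contrary to the assumption on $u$.

For such an $e$, we have $\rv(a_i-e)=\rv(a_i'-\psi(e))$ because
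$a\approx_Ea'$, and $\rv(e-c)=\rv(\psi(e)-\psi(c))$ because $\psi$ preserves
$\rv$. Now \eqref{eq:add} yields \eqref{eq:step1}.

\medskip
Step 2: The proposition holds for length $n+1$.

\medskip
Proof: Let $(a,x)$ and $(a',x')$ be triangularly equivalent over $E$, and let
$\tau$ be a term over $E$. By induction $a\approx_Ea'$. Let $\varphi$ be the
induced isomorphism on $E_1:=\gen{E,a}$. Apply (a) and saturation over $E_1$
and over $\varphi(E_1)$. We obtain a finite non-empty $C\subset E_1$ such
that $\rv(\tau(a,y))$ depends only on $(\rv(y-c))_{c\in C}$, and
$\rv(\tau(a',y))$ depends only on $(\rv(y-\varphi(c)))_{c\in C}$.

Choose $c_0\in C$ closest to $x$ and put $u:=x-c_0$. Let $u_1$ be any element
with $\rv(u_1)=\rv(u)$, and let $c\in C$. Applying \eqref{eq:add} to the sum
$u+(c_0-c)$ shows that both $\rv(c_0+u_1-c)$ and
$\rv(\varphi(c_0)+u_1-\varphi(c))$ are equal to $\rv(x-c)$, which in turn
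equals $\rv(x'-\varphi(c))$. Hence
\begin{equation}\label{eq:step2}
\begin{split}
\rv(\tau(a,x))&=\rv(\tau(a,c_0+u_1)),\\
\rv(\tau(a',x'))&=\rv(\tau(a',\varphi(c_0)+u_1)).
\end{split}
\end{equation}
If $u_1$ can be chosen in $E_1$, use $u_1$ in the first line and
$\varphi(u_1)$ in the second. The right hand sides then agree, since
$\varphi$ preserves $\rv$. If not, use $u$ in both lines. The right hand
sides then agree by Step~1.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $a\approx_Ea'$, with induced isomorphism $\varphi$, and let $x\in K$.
Consider the conditions
\[
\rv(x'-\varphi(c))=\rv(x-c)\qquad(c\in\gen{E,a})
\]
on $x'$. Any finitely many of them are satisfied by
$x'=\varphi(c_0)+(x-c_0)$, where $c_0$ is closest to $x$ among the $c$
involved; this is \eqref{eq:add} again. By saturation some $x'$ satisfies all
of them, and Proposition~\ref{prop:tri} gives $(a,x)\approx_E(a',x')$.

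So $\approx_E$ is a back-and-forth system. It preserves atomic formulas, also
after adding a predicate for each fiber of $\rv$. Therefore
\begin{equation}\label{eq:type}
a\approx_Ea'\ \Longrightarrow\ a\text{ and }a'\text{ have the same type over }
E\cup\RV .
\end{equation}
The description of definable sets follows by compactness. Taking tuples of
length one, we see that all points of $B_E(x)$ have the same type over
$E\cup\RV$. In particular, every element of $K$ which is definable over
$E\cup\RV$ lies in $E$.

It remains to check (T1) and (T2). A failure of either in some model is
witnessed by countably many elements, whose type is realized in $K$. So it is
enough to work in $K$. Let $f$ be definable over a finite tuple $a$ from $K$
and finitely many elements of $\RV$, and put $E:=\gen a$. For $x\notin E$ we
have $f(x)\in\gen{E,x}$, say $f(x)=\tau(x)$ with $\tau$ a term over $E$. By
\eqref{eq:type}, $f=\tau$ on all of $B_E(x)$. Thus (b) holds with $f$ in
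place of $\tau$.

If no finite $C\subset E$ satisfied (T1), saturation would provide
$y\ne z$ and $y'\ne z'$ in a single set $B_E(x)$ for which the difference
quotients of $f$ have different valuations. This contradicts (b).

Finally, suppose that $f^{-1}(d)$ is infinite. By saturation it contains some
$x\notin E':=\gen{E,d}$, and hence it contains $B_{E'}(x)$. So it contains an
open ball, and $d\in E$ by (b). The set of those $d$ for which $f^{-1}(d)$
contains an open ball is definable and contained in $E$. By saturation it is
finite, which proves (T2).
\end{proof}

\section{Quotients of o-minimal fields}\label{sec:proof}

\subsection{The language}

Let $R$, $V$, $W$ and $K=K(V,W)$ be as in Subsection~\ref{sec:fields}. We
write $|\cdot|$ for the absolute value and the maximum norm over $R$. We use
the basic theory of o-minimal fields \cite{vdD} freely. In particular, the
frontier $\overline X\setminus X$ of a non-empty definable set has smaller
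dimension than $X$, and definably closed subsets of $R$ are elementary
substructures. The \emph{dimension} of a tuple is the least dimension of a
$\emptyset$-definable set containing it.

Let $\cF$ be the collection of $\emptyset$-definable functions
$g\colon R^n\to R$, for $n\ge0$, such that for some $N\in\NN$ one has
$|g|\le N$ and $|g(x)-g(y)|\le N|x-y|$ everywhere. Each $g\in\cF$ induces a
function $\bar g\colon K^n\to K$. Let $\cL$ consist of the field operations,
a predicate for $\cO_K$, and all the $\bar g$.

The graph of $\bar g$ is the reduction of the graph of $g$. Conversely, the
reduction of a non-empty $X$ is the zero set of $\bar g$ for
$g=\min\{1,\dist(\cdot,X)\}$. So $\cL$ has the same $\emptyset$-definable
sets as the language of Definition~\ref{defn:K}.

\subsection{Gradient estimates}

The next two lemmas are variants of classical estimates; compare Kurdyka and
Paw\l ucki \cite{KP}. They hold in any o-minimal field.

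\begin{lem}[One variable]\label{lem:one}
Let $R_0\prec R$, let $G\colon R\to[-1,1]$ be $R_0$-definable, and let
$x\in R\setminus R_0$. There are $\theta\in R_0$ and an $R_0$-definable open
interval $I\ni x$ on which $G$ is $C^1$ and satisfies
$|y-\theta|\,|G'(y)|\le2$.
\end{lem}

\begin{proof}
Choose $I=(\alpha,\beta)$ such that $G$ is $C^1$ on $I$, the sign of $G'$ is
constant, and $|G'|$ is monotone. We may assume $G'\ne0$, and by symmetry
that $|G'|$ is non-increasing. For $\alpha<z<y<\beta$ we have
$(y-z)|G'(y)|\le|G(y)-G(z)|\le2$. So $\alpha$ is finite, and $\theta=\alpha$
works.
\end{proof}

\begin{lem}[Several variables]\label{lem:sev}
Let $M\subset R^n$ and $g\colon M\to[-1,1]$ be $A$-definable, with
$\dim M=d\ge1$. Then $M$ is the union of a set of dimension less than $d$ and
finitely many sets $\Phi(\Omega)$, with all data $A$-definable. Here
$\Omega\subset R^d$ is open, $\Phi\colon\Omega\to R^n$ is a $C^1$ section of
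a coordinate projection, and the functions $h:=g\circ\Phi$ and
$\rho:=\min\{1,\dist(\cdot,R^d\setminus\Omega)\}$ satisfy the following.
\begin{enumerate}
\item $h$ is $C^1$, and $\rho\,|\partial_jh|\le2$ on $\Omega$ for all $j$.
\item If $b\in\Omega$ and $\rho(b)<1$, then the frontier of $\Phi(\Omega)$
contains a point at distance at most $d\rho(b)$ from $\Phi(b)$.
\item The function $\rho h$, extended by $0$ to $R^d$, is
$(4d+5)$-Lipschitz.
\end{enumerate}
For a definable family of pairs $(M,g)$, the decomposition can be chosen
uniformly.
\end{lem}

\begin{proof}
Throughout, we discard sets of dimension less than $d$. Decompose $M$ into
$C^1$-manifolds, and then according to which Pl\"ucker coordinate of the
tangent space has maximal absolute value. On each piece, the corresponding
projection to $R^d$ is a local diffeomorphism. After a further decomposition,
each piece is of the form $\Phi(\Omega)$, and by Cramer's rule all partial
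derivatives of $\Phi$ are bounded by $1$. Subdividing $\Omega$, we may assume
that $h$ is $C^2$, that a fixed index $i$ satisfies
$|\partial_ih|=\max_j|\partial_jh|$ on $\Omega$, and that $\partial_ih$ and
$\partial_i^2h$ have constant signs.

(1) Starting from $b$, move parallel to the $i$-th axis in the direction in
which $|\partial_ih|$ does not decrease. This gives $t|\partial_ih(b)|\le2$
for all $0<t<\rho(b)$.

(2) Let $b'\notin\Omega$ be at distance $\rho(b)$ from $b$. The segment
$[b,b')$ lies in $\Omega$, and $\Phi$ is $d$-Lipschitz along it. The limit of
$\Phi$ at $b'$ is the required point.

(3) Let $u,u'\in R^d$ and $t:=|u-u'|$. If $\rho(u)\le2t$, then
$\rho(u')\le3t$, and the two values differ by at most $5t$. Otherwise
$\rho\ge\rho(u)/2$ on the segment $[u,u']$. Then (1) gives
$|h(u)-h(u')|\le4dt/\rho(u)$, and the two values differ by at most $(4d+1)t$.

Uniformity follows by compactness, since the argument applies over any
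parameters in any model.
\end{proof}

\subsection{Lifting substructures}

A definable function can vary a lot on a fiber of $\pi$, so its value at a
lift of $a\in K^n$ need not be determined by $a$, even modulo $\cM_W$. The
next lemma removes this difficulty by a suitable choice of lift.

\begin{lem}[Lifting]\label{lem:lift}
For each $a\in K^n$ there is $R_0\prec R$ with $\pi(R_0\cap W)=\gen a$. Every
element of $\gen a$ has the form $\bar g_1(a)/\bar g_2(a)$, with
$g_1,g_2\in\cF$ and $\bar g_2(a)\ne0$.
\end{lem}

\begin{proof}
Among all lifts $\tilde a\in W^n$ of $a$, choose one of minimal dimension
$d$, and put $R_0:=\dcl(\tilde a)$. Then $\pi(R_0\cap W)$ is a substructure
of $K$ containing $a$. It remains to write $\pi(y)$ in the stated form, for
each $y\in R_0\cap W$. Replacing $y$ by $1/y$ if necessary, we may assume
$|y|\le1$. If $d=0$, then $y$ is a constant in $\cF$.

Otherwise, write $y=g(\tilde a)$, where $g\colon M\to[-1,1]$ is
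$\emptyset$-definable and $\dim M=d$. In Lemma~\ref{lem:sev}, $\tilde a$
cannot lie in the lower-dimensional part. So $\tilde a=\Phi(b)$, where
$b\in\Omega$ is a subtuple of $\tilde a$. If $\rho(b)$ were in $\cM_W$, then
(2) would give a lift of $a$ in the frontier of $\Phi(\Omega)$. That lift
would have dimension less than $d$, which is impossible. Hence
$\pi(y)=\pi((\rho h)(b))/\pi(\rho(b))$. Both $\rho h$ and $\rho$ belong to
$\cF$, the former by (3).
\end{proof}

\subsection{Terms on balls}

Assume condition (1) of Theorem~\ref{thm:main}. It is first order, so after
passing to an elementary extension we may assume that $(R,V,W)$, and hence
$K$, is $\aleph_0$-saturated.

Fix a base $E\subset K$ and $x\in K\setminus E$. Choose $R_0\prec R$ with
$\pi(R_0\cap W)=E$, and put $\tilde B:=\pi^{-1}(B_E(x))$. This set is convex
and disjoint from $R_0$. Thus an $R_0$-definable interval which meets
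$\tilde B$ contains it. Moreover,
\begin{equation}\label{eq:ball}
\frac{y-z}{z-c}\in\cM_V\qquad\text{for all }y,z\in\tilde B\text{ and }c\in R_0.
\end{equation}
For $c\in W$ this is the definition of $B_E(x)$. For $c\notin W$ the quotient
even lies in $\cM_W$.

\begin{lem}[Trichotomy]\label{lem:three}
Let $h\colon R\to R$ be $R_0$-definable. Then $h(\tilde B)$ is contained in
$\cM_W$, or in $R\setminus W$, or in $w(1+\cM_V)$ for some $w\in W^\times$.
\end{lem}

\begin{proof}
On an interval containing $\tilde B$, the function $h$ is continuous and of
constant sign. If $h(\tilde B)$ does not meet $W^\times$, then $|h|$ omits
the value $1$ on $\tilde B$, and one of the first two cases holds.

Otherwise, let $w=h(y_0)\in W^\times$ with $y_0\in\tilde B$. Put
$g:=\log|h|$ and $G:=g/(1+|g|)$, with $G:=0$ where $h$ vanishes. By
Lemma~\ref{lem:one}, the mean value theorem and \eqref{eq:ball}, we have
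$G(y)-G(y_0)\in\cM_V$ for all $y\in\tilde B$. By hypothesis $g(y_0)\in V$, so
\[
1-|G(y_0)|=\frac1{1+|g(y_0)|}\in V^\times .
\]
Since $g=G/(1-|G|)$, it follows that $g(y)-g(y_0)\in\cM_V$. Hence
$h(y)/w=\exp(g(y)-g(y_0))$ lies in $1+\cM_V$.
\end{proof}

\begin{prop}[Terms]\label{prop:terms}
The $\cL$-structure $K$ satisfies conditions (a) and (b) of
Theorem~\ref{thm:crit}.
\end{prop}

\begin{proof}
For each one-variable term $\tau$ over $E$, there is an $R_0$-definable
function $h$ with $h(\tilde B)\subset W$ and $\tau\circ\pi=\pi\circ h$ on
$\tilde B$. This follows by induction on $\tau$. Only inversion needs a
comment: by Lemma~\ref{lem:three}, $h(\tilde B)$ lies in $\cM_W$ or in
$W^\times$, and we replace $h$ by $0$ or by $1/h$ accordingly. Condition (a)
is now immediate from Lemma~\ref{lem:three}.

For (b), note that $h$ is $C^1$ on an $R_0$-definable interval containing
$\tilde B$. We apply Lemma~\ref{lem:three} to $h'$, together with the mean
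value theorem.

The case $h'(\tilde B)\subset R\setminus W$ cannot occur. Indeed, $\tilde B$
contains points $y,z$ with $y-z\in W^\times$, and we would get
$h(y)-h(z)\notin W$. If $h'(\tilde B)\subset w(1+\cM_V)$ with $w\in W^\times$,
then (b) holds with $\mu=|\pi(w)|_v\ne0$.

Suppose finally that $h'(\tilde B)\subset\cM_W$. Then $\tau$ is constant on
$B_E(x)$, and we must show that its value lies in $E$. Let $\tilde x$ be a
lift of $x$. We may assume $h(\tilde x)\notin R_0$. Then $h'$ has no zero on
some $R_0$-definable interval around $\tilde x$. Let $k$ be the inverse of
$h$ on that interval. Apply Lemma~\ref{lem:one} to $k/(1+|k|)$, extended by
$0$, at the point $h(\tilde x)$. We obtain $c\in R_0$ with
\[
|h(\tilde x)-c|\le2(1+|\tilde x|)^2\,|h'(\tilde x)|\in\cM_W .
\]
Hence $\tau(x)=\pi(c)\in E$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
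The implication (1)$\Rightarrow$(2) follows from Proposition~\ref{prop:terms}
and Theorem~\ref{thm:crit}, and (2)$\Rightarrow$(3) holds by definition.

For (3)$\Rightarrow$(1), we adapt the observation of
\cite[Remark~6.3.5]{CHR}. Suppose that (1) fails. Then there is $w\in W$ with
$w>1$ and $s:=\log w\notin V$. Note that $s\in W$. Since $\exp$ is
$3w$-Lipschitz on $[-1,s+1]$, the reduction of its graph defines a function
$e\colon[0,\pi(s)]\to K^{>0}$. We have $\rv(e(y))=\rv(e(z))$ if and only if
$|y-z|_v<1$. Extend $e$ by $0$ to $K$.

If $\Th(K)$ is $0$-h-minimal, then by \cite[Corollary~2.6.6]{CHR} there is a
finite set $C$ such that $\rv\circ\,e$ is constant on every ball $1$-next to
$C$. The balls $\pi(s)/j+\cO_K$, for integers $j\ge2$, are pairwise disjoint
and contained in $[0,\pi(s)]$. One of them misses $C$, and so lies in a ball
$1$-next to $C$. But $\rv\circ\,e$ is not constant on it.
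\end{proof}

\section{Examples and applications}\label{sec:appl}

\subsection{Hensel minimal fields with a logarithm}

\begin{cor}[Adding a logarithm]\label{cor:log}
Let $T_0$ be the theory of a polynomially bounded o-minimal expansion of the
real field. The theory of $T_0$-convex valued fields has a $1$-h-minimal
expansion which defines an isomorphism of ordered groups
$\log\colon(K^{>0},\cdot)\to(\cO_K,+)$. One can moreover arrange that the
reductions of all sets in the Pfaffian closure are definable.
\end{cor}

\begin{proof}
The Pfaffian closure is o-minimal and defines $\exp$ \cite{Sp}. Name all real
numbers, let $R$ be a proper elementary extension, and let $K:=K(V_L,W_L)$ as
in Example~\ref{ex:L}. By Theorem~\ref{thm:main}, $\Th(K)$ is $1$-h-minimal.

As $T_0$ is polynomially bounded, every convex subring of a model is
$T_0$-convex \cite[Proposition~4.2]{DL}. So the residue field $K$ of $W_L$ is
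a model of $T_0$, in which continuous $\emptyset$-definable functions are
interpreted by their reductions \cite[Section~2]{DL}. These functions
generate the $T_0$-structure, which is therefore definable in $K$. The ring
$\cO_K$ is convex, hence $T_0$-convex.

Finally, $\log$ maps the positive units of $W_L$ onto $V_L$, and it maps
$1+\cM_{W_L}$ onto $\cM_{W_L}$. Its reduction is the required isomorphism.
\end{proof}

In this structure, $x^\lambda:=\log^{-1}(\lambda\log x)$ is a definable
function of $(x,\lambda)\in K^{>0}\times\cO_K$.

\subsection{Preparation over the reals}\label{sec:prep}

From now on we fix an o-minimal expansion of $\RR_{\exp}$, with a constant
for every real number.

\begin{proof}[Proof of Theorem~\ref{thm:prep}]
Extend $f$ to $\RR^n$ by truncating each coordinate to $[-1,1]$, so that
$f\in\cF$. Suppose that the theorem fails. By compactness, some elementary
extension $R$ contains $L\ge2$ and $x,x'\in[-1,1]^n$ which violate the
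conclusion and satisfy \eqref{eq:prep} for all $N$, all $i$, and all
$\emptyset$-definable $\theta\colon[-1,1]^{i-1}\to[-2,2]$.

Taking $\theta=0$ shows that $x-x'$, and hence $f(x)-f(x')$, is
infinitesimal. Since the conclusion fails, $L$ is infinite. Put $V:=V_L$ and
$W:=W_L$, and let $a:=\pi(x)$ and $a':=\pi(x')$ in $K(V,W)$. The validity of
\eqref{eq:prep} for all $N$ implies
\begin{equation}\label{eq:rvtheta}
\rv\big(\pi(x_i-\theta(x_{<i}))\big)=\rv\big(\pi(x'_i-\theta(x'_{<i}))\big)
\end{equation}
for all $i$ and $\theta$. Replace $(R,V,W)$ by an $\aleph_0$-saturated
elementary extension. This preserves \eqref{eq:rvtheta}, as well as $L\in V$
and $e^L\in W$.

We prove by induction on $i$ that $a_{\le i}\approx a'_{\le i}$ over the base
$\gen\emptyset$. Let $\varphi$ be the isomorphism induced by
$a_{<i}\approx a'_{<i}$, and let $c\in\gen{a_{<i}}$. By
Proposition~\ref{prop:tri}, it suffices to show
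$\rv(a_i-c)=\rv(a'_i-\varphi(c))$.

Write $c=\bar g_1(a_{<i})/\bar g_2(a_{<i})$ as in Lemma~\ref{lem:lift}, and
put $\theta_0:=g_1/g_2$, extended by $0$. Then $t:=\theta_0(x_{<i})$ and
$t':=\theta_0(x'_{<i})$ are lifts of $c$ and $\varphi(c)$. If
$|t|,|t'|\le2$, apply \eqref{eq:rvtheta} to the truncation of $\theta_0$ to
$[-2,2]$. Otherwise $|t|>3/2$, because $\rv(c)=\rv(\varphi(c))$. Then
$|a_i|_v\le|a_i-c|_v$, and we conclude by \eqref{eq:add} and the case
$\theta=0$ of \eqref{eq:rvtheta}.

Thus $\rv(\bar f(a))=\rv(\bar f(a'))$, which means that
$f(x)-f(x')\in\cM_Vf(x)+\cM_W$. Since $L\in V$ and $e^L\in W$, the conclusion
of the theorem holds for $x$ and $x'$, a contradiction.
\end{proof}

\subsection{Lipschitz stratifications}\label{sec:lip}

We use the following case of the finiteness principle
\cite[Theorem~1.1]{FS}. For each $n$ there is a constant $\gamma$ with this
property. Let $F$ assign a non-empty compact convex subset of $\RR^n$ to each
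point of a metric space. If the restriction of $F$ to every set of at most
$2^n$ points has a $\lambda$-Lipschitz selection, then $F$ has a
$\gamma\lambda$-Lipschitz selection.

The function $\omega$ is increasing and concave, so $\omega(|y-z|)$ is a
metric on $Q$. Put $G(t):=(3-\log t)^{-\varepsilon}$ and $G(0):=0$. This
function is definable, maps $[0,1]$ to $[0,1]$, and satisfies
$G'=\varepsilon/\omega$ on $(0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We construct the $S_d$ by descending induction, starting from $S_n=Q$. Let
$d\ge1$, and suppose that $S_d$ is given, closed and of dimension at most
$d$. Choose a closed definable $Z_0\subset S_d$ of dimension less than $d$
such that $M:=S_d\setminus Z_0$ is empty or a $d$-dimensional $C^1$-manifold
on which the characteristic functions of the $X_i$ are locally constant. The
manifolds $M,M_{d+1},\dots,M_n$ partition $Q\setminus Z_0$. Write $T(y)$ for
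the tangent space at $y$ of the one containing $y$.

Put $m:=2^n$. A \emph{configuration} at $x\in M$ consists of a vector
$v\in T(x)$ with $|v|=1$ and of distinct points
$y_0=x,y_1,\dots,y_m\in Q\setminus Z_0$. Its \emph{cost} is
\[
\min_{\substack{w_j\in T(y_j)\\ w_0=v}}\ \max_{j\ne l}\
\frac{|w_j-w_l|}{\omega(|y_j-y_l|)} .
\]
Let $c(x)\in[0,\infty]$ be the supremum of the costs of all configurations at
$x$.

\medskip
Step 1: Let $P\subset M$ be definable, with a definable choice of a
configuration at each $x\in P$. Then there is a closed definable
$Z\subset S_d$ with $\dim Z<d$ such that the chosen configuration at
$x\in P\setminus Z$ has cost at most $C_0/\min\{1,\dist(x,Z)\}$, where
$C_0:=2d^2/\varepsilon$. For a definable family of such choices, $Z$ can be
chosen uniformly.

\medskip
Proof: Choose $Z$ such that $P\setminus Z$ is open in $M$ and the following
holds on $P\setminus Z$. Each map $x\mapsto y_j(x)$ is $C^1$ and locally
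takes its values in one of the manifolds. Each coordinate $u$ of each
difference $y_j-y_l$ has locally constant sign.

We may assume $\dim P=d$. Apply Lemma~\ref{lem:sev} to each of the functions
$G(|u|)$ on $P$. Add to $Z$ the closures of the lower-dimensional parts and
of the frontiers of the pieces. By (1) and (2) of that lemma, the derivative
of $G(|u|)$ at $x\in P\setminus Z$ in the direction $v$ has absolute value at
most $2d^2/\min\{1,\dist(x,Z)\}$. Since $G'=\varepsilon/\omega$, we get
\[
|Du(x)v|\le\frac{C_0\,\omega(|u(x)|)}{\min\{1,\dist(x,Z)\}} .
\]
This also holds where $u$ vanishes, as $u$ is then locally zero. Hence the
vectors $w_j:=Dy_j(x)v\in T(y_j)$ give the required bound on the cost.

\medskip
Step 2: The set $P_\infty:=\{x\in M\mid c(x)=\infty\}$ has dimension less
than $d$.

\medskip
Proof: For $x\in P_\infty$ and $0<s<1$, choose definably a configuration of
cost greater than $C_0/s$. Step~1 gives a definable family $Z_s$ with
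$\dim Z_s<d$ and $\dist(x,Z_s)<s$ for all $x\in P_\infty$. So
$P_\infty\times\{0\}$ lies in the frontier of
$\{(z,s)\mid 0<s<1,\ z\in Z_s\}$, and the latter set has dimension at most
$d$.

\medskip
Step 3: Construction of $S_{d-1}$ and of the vector fields.

\medskip
At each $x\in M\setminus P_\infty$, choose definably a configuration of cost
at least $c(x)/2$. Let $Z$ be given by Step~1, and put
$S_{d-1}:=Z_0\cup\overline{P_\infty}\cup Z$. For $x\in M_d$ and $\rho$ as in
the theorem, we then have $c(x)\le\lambda:=2C_0/\rho$.

Let $v\in T(x)$. By linearity we may assume $|v|=1$. On $Q\setminus S_{d-1}$,
with the metric $\omega(|y-z|)$, define $F(x):=\{v\}$ and
\[
F(y):=\{w\in T(y)\mid |w-v|\le\lambda\,\omega(1)\}\qquad(y\ne x).
\]
Any set of at most $m$ points is part of a configuration at $x$ with vector
$v$. So $F$ has a $\lambda$-Lipschitz selection on that set. In particular,
its values are non-empty. The finiteness principle provides the vector field
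$\xi$, with $C=4\gamma n^2/\varepsilon$.

The later stages of the induction only subdivide $S_{d-1}$, and do not affect
these vector fields. For $d=0$ we take $\xi=0$.
\end{proof}

The flows of these vector fields need not be unique. At a fixed resolution,
however, they can be replaced by bi-Lipschitz flows.

\begin{cor}[Translation invariance at finite resolution]\label{cor:flow}
In Theorem~\ref{thm:lip}, there is a constant $C'$ with the following
property. Let $x$, $v$ and $\rho$ be as in (2), let $L\ge2$, and suppose that
$|v|\le\rho/(C'L^{2+\varepsilon})$. Then there is a homeomorphism $\Psi$ of
$\RR^n$ such that:
\begin{enumerate}
\item $\Psi-\mathrm{id}$ is $L^{-1}$-Lipschitz, and
$|\Psi(x)-x-v|\le L^{-1}|v|+e^{-L}$.
\item If $X_i$ is closed, then $\Psi$ and $\Psi^{-1}$ send each $z\in X_i$
with $|z-x|\le\rho/2$ to a point at distance at most $e^{-L}$ from $X_i$.
\end{enumerate}
\end{cor}

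\begin{proof}
Put $\eta:=e^{-L}$. If $\rho\le\eta$, the identity works, so assume
$\eta<\rho$. Put $\kappa:=C|v|(3+L)^{1+\varepsilon}/\rho$. By taking $C'$
large, we make $\kappa L$ and $|v|/\rho$ smaller than any prescribed constant
depending on $n$. Concavity of $\omega$ gives
$|\xi(y)-\xi(z)|\le\kappa(|y-z|+\eta)$.

Define a vector field $\zeta$ on $\RR^n$ by
$\zeta_j(z):=\inf_y(\xi_j(y)+\kappa|z-y|)$. It is $\kappa$-Lipschitz and
differs from $\xi$ by at most $\kappa\eta$. Hence
\begin{equation}\label{eq:zeta}
|\zeta(z)-\xi(y)|\le\kappa(|z-y|+\eta)
\qquad(z\in\RR^n,\ y\in Q\setminus S_{d-1}).
\end{equation}
Let $\Psi$ be the time-one map of $\zeta$. Then (1) follows from Gronwall's
inequality and the case $y=x$ of \eqref{eq:zeta}.

For (2), let $z(t)$, $0\le t\le1$, be the trajectory of $\pm\zeta$ starting
at $z$. By \eqref{eq:zeta}, it moves by less than $\rho/(10n)$. Let $\Delta(t)$
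be the Euclidean distance from $z(t)$ to $X_i$, attained at $y\in X_i$. Then
$|y-x|<\rho$, so $y\notin S_{d-1}$. The set $X_i$ contains a neighborhood of
$y$ in the manifold $M_e$ through $y$, and $\xi(y)$ is tangent to $M_e$.
Therefore $z(t)-y$ is orthogonal to $\xi(y)$, and the upper right derivative
of $\Delta$ is at most the Euclidean norm of $\zeta(z(t))-\xi(y)$. By
\eqref{eq:zeta}, this is at most $\sqrt n\,\kappa(\Delta+\eta)$. Since
$\Delta(0)=0$, we get $\Delta(1)\le(e^{\sqrt n\kappa}-1)\eta\le\eta$.
\end{proof}

\subsection{Some open questions}

Theorem~\ref{thm:crit} does not use an ordering, but our application of it
does.

\begin{question}
Does the algebraic closure of $K(V_L,W_L)$ carry a $1$-h-minimal structure in
which the reductions of definable holomorphic functions, such as period maps,
are definable on suitable domains?
\end{question}

\begin{question}
Can the vector fields in Theorem~\ref{thm:lip} be chosen definable, uniformly
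in $x$ and $v$?
\end{question}

\end{document}
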